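\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Far}{\mathrm{Far}}
\newcommand{\Di}{\Diamond}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oi}{{\bar\iota}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sF}{\mathsf{F}}
\renewcommand{\phi}{\varphi}

\title{The Farness Logics of Euclidean Spaces\\ Are Highly Undecidable}
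\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the modal logic of $\R^n$ whose only modality is `somewhere at distance greater than $1$'. Finding complete axiomatizations of these farness logics has been an open problem. We show that no recursive axiomatization exists in any dimension $n\geq 2$: the validity problem is $\Pi^1_1$-complete, and in particular undecidable. We also show that, for $n\geq 2$, the logics lack the finite model property and are pairwise incomparable.
\end{abstract}

\section{Introduction}

The \emph{farness logic} of $\R^n$, which we write $\Far_n$, consists of the formulas of the basic modal language that are valid when the variables range over arbitrary subsets of $\R^n$ and $\Di p$ means `$p$ holds at some point more than one unit away'. A surprising amount of convex geometry can be stated in this language. For example:
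\begin{align}
&\Box\Box(p\leftrightarrow\Box\Di p) && \text{$p$ is an intersection of closed unit balls,}\\
&\Box\Box(p\leftrightarrow\neg\Di p) && \text{$p$ is a convex body of constant width $1$.}\label{eq:width}
\end{align}

Modal languages for distance were investigated systematically by Kutz, Sturm, Suzuki, Wolter and Zakharyaschev~\cite{KSSWZ}, and by Wolter and Zakharyaschev~\cite{WZ}. Several expressive languages turned out to be decidable over the class of all metric spaces. The same papers contain undecidability results for the Euclidean plane, for languages whose operators inspect bounded neighbourhoods of a point. Logics of Euclidean spaces with a single distance operator were taken up by Agnew, Gutierrez-Hougardy, Harding, Shapirovsky and West~\cite{AGHSW}, to whom example~\eqref{eq:width} is due. They deduced from Helly's theorem that $\Far_n\not\subseteq\Far_{n'}$ for $n<n'$, and they proved that $\Far_1$ is not finitely axiomatizable and lacks the finite model property. Harding and Shapirovsky~\cite{HS} have recently listed the axiomatization of these unimodal logics among the open problems of the area.

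In this paper we settle that problem for farness, in the negative, in every dimension $n\geq2$. We prove that $\Far_n$ is $\Pi^1_1$-complete, so that it is neither decidable nor recursively axiomatizable. We also show that it lacks the finite model property, and we supply the missing non-inclusions between different dimensions. Table~\ref{tab:results} sets these results beside those of~\cite{AGHSW}.

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Known} \cite{AGHSW} & \textbf{This paper} ($n\geq 2$)\\
\hline\hline
Complexity & --- & $\Pi^1_1$-complete (Theorem~\ref{th:main})\\
\hline
Axiomatization & no finite one for $n=1$ & no recursive one (Theorem~\ref{th:main})\\
\hline
Finite model property & fails for $n=1$ & fails (Corollary~\ref{cor:fmp})\\
\hline
Dimensions $n<n'$ & $\Far_n\not\subseteq\Far_{n'}$ & $\Far_{n'}\not\subseteq\Far_n$ (Corollary~\ref{cor:antichain})\\
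\hline
\end{tabular}
\caption{The farness logics of Euclidean spaces.}
\label{tab:results}
\end{table}

The difficulty is that farness offers no evident way of spreading a grid over the plane. If $p$ is non-empty, then $\Di p$ is the complement of a compact convex set. A formula therefore sees only an arrangement of finitely many convex bodies, and we have to fit an entire infinite computation onto their boundaries. We make these boundaries consist of infinitely many pieces of unit spheres, and we store numbers as cross-ratios of points at which the pieces meet. Unit spheres are not hyperplanes, so projective constructions performed with them give slightly wrong answers. However, the errors are multiplicative, and their total over the whole computation is small.

Several ingredients come from elsewhere. Arithmetic by incidence constructions goes back to von Staudt. It underlies Mn\"ev's universality theorem~\cite{Mnev}, and it was brought to spatial reasoning with convexity by Davis, Gotts and Cohn~\cite{DGC}. Bounding the total distortion of cross-ratios by the total length of intervals with bounded overlap is a standard method in one-dimensional dynamics~\cite{MS}. Generating an infinite configuration along one chain of witnesses, which carry addresses modulo a fixed number, is a device found in tiling reductions such as that of Pratt-Hartmann and Tendera~\cite{PT}. The replacement of recurrence by a guessed deadline is familiar from the theory of fairness~\cite{AO}. Apart from textbook material, the proof of Theorem~\ref{th:main} relies on two published results, stated below as Propositions~\ref{prop:tyszka} and~\ref{prop:AH}.

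\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq2$ is fixed. We write $B(p)$ and $S(p)$ for the closed unit ball and the unit sphere centred at $p\in\R^n$. Points $p$ and $q$ are \emph{far} if $|p-q|>1$, and \emph{near} otherwise. For $A\subseteq\R^n$, let $\Di A$ be the set of points far from some point of $A$. This set is open, and it equals $\Di\cl A$. Formulas are built from variables by the Boolean connectives and $\Di$, with $\Box=\neg\Di\neg$. A \emph{model} assigns a subset of $\R^n$ to every variable, and hence to every formula. A formula is \emph{satisfiable} if it denotes a non-empty set in some model, and $\Far_n$ is the set of formulas whose negations are unsatisfiable.

As observed in~\cite{AGHSW}, we have $\Di\Di A=\R^n$ for every non-empty $A$. Thus $A\subseteq A'$ is expressed by $\Box\Box(A\to A')$, and $A\neq\emptyset$ by $\Di\Di A$. We shall present formulas as finite lists of such set-theoretic conditions.

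\subsection{Bodies and caps}

Put
\[
A^*=\R^n\setminus\Di A=\bigcap_{a\in A}B(a).
\]
A \emph{body} is a set of the form $A^*$. Bodies are closed and convex, intersections of bodies are bodies, and $A^{**}$ is the least body including $A$. Every closed ball of radius at most $1$ is a body. If $A$ has at least two points, then $A^*$ has diameter less than $2$. A \emph{cap} is a set $K\setminus B(d)$, where $K$ is a body of diameter less than $2$. The next two lemmas belong to the elementary theory of ball convexity (cf.~\cite{BLNP}); we include the short proofs.

\begin{lemma}\label{lma:cone}
Let $a_1,\dots,a_k,p\in S(q)$, and suppose $p-q=\sum_j\lambda_j(a_j-q)$ with all $\lambda_j\geq0$. Then $p\in\{a_1,\dots,a_k\}^{**}$.
\end{lemma}
\begin{proof}
By the triangle inequality, $\sum_j\lambda_j\geq1$. A point $b$ is near $a\in S(q)$ just in case $|b-q|^2\leq2(b-q)\cdot(a-q)$. If this holds for every $a_j$, then, summing with weights $\lambda_j$, it holds for $p$.
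\end{proof}

\begin{lemma}\label{lma:cap}
Every cap is connected.
\end{lemma}
\begin{proof}
Take two points of $K\setminus B(d)$. In a plane through them and $d$, choose coordinates in which they are $(\pm a,0)$, with $0<a<1$, and in which $d=(d_1,d_2)$ with $d_2\geq0$. Let $b=\sqrt{1-a^2}$. By Lemma~\ref{lma:cone}, $K$ includes the shorter arc joining the two points on the unit circle centred at $(0,b)$. A point $p=(p_1,p_2)$ of this arc satisfies $|p_1|\leq a$, $p_2\leq0$ and
\[
|p-d|^2=(a^2-2p_1d_1+|d|^2)+2p_2(b-d_2).
\]
The first bracket exceeds $1$, since it is affine in $p_1$ and does so for $p_1=\pm a$. Hence $p$ is far from $d$ if $d_2\geq b$. If $d_2<b$, then $(|d_1|-a)^2+d_2^2>a^2+b^2$ gives $|d_1|>a$, and so $|p-d|^2\geq(|d_1|-a)^2+d_2^2>1$.
\end{proof}

\subsection{Naming points}

Although the language has no nominals, it can define them.

\begin{lemma}\label{lma:nominal}
A set $A$ is a singleton if and only if there are bodies $C_1,\dots,C_4$ such that $F=C_1\cup C_2$ and $F'=C_3\cup C_4$ are non-empty and disjoint, and $A=F^*=(F')^*\neq\emptyset$.
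\end{lemma}
\begin{proof}
For $A=\{p\}$, let $F$ and $F'$ be two different antipodal pairs on $S(p)$. Conversely, suppose the conditions hold. Then $F$, $F'$ and $H=A^*$ are compact, and $H=F^{**}=(F')^{**}$. Assume that $A$ has two points, with midpoint $c$. All points of $H$ are at distance less than $1$ from $c$. Let $h\in H$ be farthest from $c$, and move $c$ slightly, directly away from $h$. Now $h$ is the unique farthest point of $H$ from $c$, at some distance $r<1$. If $h\notin F$, then $F$ lies in a closed ball about $c$ of radius less than $r$. That ball is a body, so it includes $H$, which is absurd. Thus $h\in F$, and likewise $h\in F'$, contradicting disjointness.
\end{proof}

Note that the formula supplied by Lemma~\ref{lma:nominal} is the same in all dimensions $n\geq2$.

\begin{corollary}\label{cor:antichain}
The logics $\Far_n$ \textup{(}$n\geq2$\textup{)} are pairwise incomparable.
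\end{corollary}
\begin{proof}
Let $2\leq n<n'$. By~\cite[Theorem~3]{AGHSW}, $\Far_n\not\subseteq\Far_{n'}$. For the other direction, consider a formula naming points $p_0,\dots,p_{n+1}$ and stating that $p_i\neq p_0$ for $i\geq 1$ and that $B(p_0)\subseteq\bigcup_{i\geq1}B(p_i)$. In $\R^n$, take $p_0=0$, and let the other points form a regular simplex of circumradius $1/n$ centred at $0$. Every $p\in B(0)$ has $p\cdot p_i\geq|p|/n^2$ for some $i\geq1$, and is then near $p_i$. So the formula is satisfiable in $\R^n$. In $\R^{n'}$, on the other hand, there is always a unit vector $v$ with $v\cdot(p_i-p_0)\leq0$ for all $i\geq 1$, and then $p_0+v$ is not covered.
\end{proof}

We shall need named points in prescribed positions.

\begin{proposition}[Tyszka {\cite[Theorem~1]{Tyszka}}]\label{prop:tyszka}
If $p,q\in\R^n$ \textup{(}$n\geq2$\textup{)} and $|p-q|$ is algebraic, then there is a finite set containing $p$ and $q$ such that every map from it to $\R^n$ that preserves unit distances also preserves the distance between $p$ and $q$.
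\end{proposition}

\begin{lemma}\label{lma:frame}
Let $p_1,\dots,p_k\in\mathbb{Q}^n$. There is a formula, with variables including $P_1,\dots,P_k$, that is true in some model with $P_i=\{p_i\}$ for all $i$, and such that every model in which it is true has this form after an isometry of $\R^n$.
\end{lemma}
\begin{proof}
For named points $p$ and $q$, we can express $|p-q|=2$ by saying that $B(p)\cap B(q)$ is a singleton. We can then express $|p-q|=1$ by naming a further point $p'$ with $|p-p'|=2$ and $q\in B(p)\cap B(p')$. By Proposition~\ref{prop:tyszka}, finitely many such conditions fix all the distances $|p_i-p_j|$.
\end{proof}

\section{Computing with unit spheres}\label{sec:compute}

Our lower bound is obtained in two stages. In this section, which involves no modal formulas, we simulate counter machines by infinite configurations of points and unit spheres. Sec.~\ref{sec:plane} describes a slightly curved plane in which cross-ratios are almost preserved by projections. Sec.~\ref{sec:programs} introduces programs that tolerate the resulting errors. Sec.~\ref{sec:schemes} translates these programs into finite descriptions of configurations, called \emph{schemes}, and Sec.~\ref{sec:charts} constructs the configurations. In the second stage (Sec.~\ref{sec:formulas}), we express schemes by formulas.

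\subsection{Nodes and lines}\label{sec:plane}

Let $e_1,\dots,e_n$ be the standard basis, and write $e=e_n$. The indices $i$ with $2\leq i\leq n-1$ are called \emph{transversal}; there are none if $n=2$. For transversal $i$, we call $e_i$ an \emph{anchor of side $0$} and $e-e_i$ an \emph{anchor of side $1$}. Let $E$ be the set of points at distance $1$ from all anchors of side $0$.

Write points of $\R^n$ as $p=(\xi,y)$, with $\xi\in\R^{n-1}$. The \emph{abscissa} of $p$ is $x=\xi_1$, and its \emph{height} is $u=y-|p|^2/2$. For any two points $p$ and $p'$, we have
\begin{equation}\label{eq:power}
\tfrac12\big(1-|p-(e-p')|^2\big)=u+u'-\xi\cdot\xi'-yy'.
\end{equation}
The set $E$ is given by the equations $\xi_i=|p|^2/2$ ($i$ transversal). Close to $0$, it is therefore a smooth surface with coordinates $(x,u)$, and for $p,p'\in E$ the right-hand side of~\eqref{eq:power} is $u+u'-xx'-uu'$ plus terms of order at least three. By the implicit function theorem, there is a smooth function
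\[
f(x;x',u')=-u'+xx'-(u')^2+\text{terms of order at least three}
\]
with the following property, for $p,p'\in E$ close to $0$: the distance from $p$ to $q=e-p'$ is equal to $1$ if and only if $u=f(x;x',u')$, and exceeds $1$ if and only if $u<f(x;x',u')$. We write $f_q(x)=f(x;x',u')$, and call $(x',u')$ the \emph{parameters} of $q$.

\begin{lemma}\label{lma:cross}
There is a constant $C$ such that the following holds for all small $\delta>0$. Let $q\neq q'$ have parameters in $[-\delta,\delta]^2$, and suppose that $D=f_q-f_{q'}$ vanishes at $x_0\in[-\delta,\delta]$. Then $D'(x_0)\neq0$, and for every $x\in[-\delta,\delta]$,
\[
D(x)=D'(x_0)(x-x_0)\exp\theta\qquad\text{for some $\theta$ with }|\theta|\leq C|x-x_0|.
\]
In particular, $D$ changes sign at $x_0$ and has no other zero in $[-\delta,\delta]$.
\end{lemma}
\begin{proof}
Let $\rho>0$ be the distance between the two pairs of parameters. At the origin, the gradients of $f$ and $\partial f/\partial x$ with respect to $(x',u')$ are $(0,-1)$ and $(1,0)$. Integrating along the segment between the pairs of parameters, we obtain, for small $\delta$, both $|(D(x),D'(x))|\geq\rho/2$ and $|D''(x)|\leq C_1\rho$, with $C_1$ independent of $\delta$. Hence $|D'(x_0)|\geq\rho/2$, and Taylor's theorem gives
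\[
|D(x)-D'(x_0)(x-x_0)|\leq C_1|D'(x_0)|\,|x-x_0|^2.
\]
For $4C_1\delta\leq1$, the claim follows with $C=2C_1$.
\end{proof}

Fix such a $\delta$ with $C\delta\leq1/20000$. For a small rational $\eta>0$, define the bodies
\[
U^0=B\big((1-\eta)e\big)\cap B\big(-(1-\eta)e\big),\qquad U^1=e-U^0.
\]
These are neighbourhoods of $0$ and $e$, whose diameters tend to $0$ with $\eta$. The point $z_*=e-(e_2+\dots+e_n)/n$ is at distance less than $1$ from $0$, from $e$ and from the anchors of side $1$. We fix $\eta$ so small that $z_*$ is at distance less than $1$ from every point of $U^0\cup U^1$, that $U^0$ has diameter less than $1/2$, and that $E\cap U^0$ lies in the part of $E$ parametrized by $[-\delta,\delta]^2$.

Points of $U^\iota$ are said to be on \emph{side} $\iota$, and we write $\oi=1-\iota$. The reflection $p\mapsto e-p$ exchanges the two sides, together with their anchors. A \emph{node} is a point of $E\cap U^0$, and a \emph{line} is the reflection of a node. A node $p$ is \emph{on} a line $q$ if $|p-q|=1$. One should picture $q$ as the graph of $f_q$; the nodes far from $q$ are those below this graph.

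For real numbers with $t_1,t_4\notin\{t_2,t_3\}$, define the \emph{cross-ratio}
\[
[t_1,t_2,t_3,t_4]=\frac{(t_2-t_1)(t_4-t_3)}{(t_3-t_1)(t_4-t_2)}.
\]
If also $t_1\neq t_4$, this is the image of $t_2$ under the fractional linear map sending $t_1,t_3,t_4$ to $0,1,\infty$. The cross-ratio of four nodes is that of their abscissae. Quadruples of nodes $(p_i)$ and $(p'_i)$ are \emph{perspective} from a node $z$ if they lie on lines $\ell$ and $\ell'$ respectively, $z$ is on neither $\ell$ nor $\ell'$, and for each $i$ there is a line $q_i$ through $z$, $p_i$ and $p'_i$.

\begin{lemma}\label{lma:persp}
Let two quadruples be perspective from $z$, and let the abscissae of all nine nodes lie in an interval of length $w$. If one cross-ratio is defined, then so is the other, and their quotient is $\exp\theta$ with $|\theta|\leq24Cw$.
\end{lemma}
\begin{proof}
Let $z$ have coordinates $(x_0,u_0)$, let $x_i$ be the abscissa of $p_i$, and put $s_i=f'_{q_i}(x_0)$ and $\Delta=u_0-f_\ell(x_0)\neq0$. Write $\approx$ for equality up to a factor $\exp\theta$ with $|\theta|\leq Cw$. The function $D_i=f_{q_i}-f_\ell$ vanishes at $x_i$, and $D_i(x_j)=f_{q_i}(x_j)-f_{q_j}(x_j)$. Three applications of Lemma~\ref{lma:cross} give
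\[
\Delta\approx D_i'(x_i)(x_0-x_i),\qquad
D_i'(x_i)(x_j-x_i)\approx D_i(x_j)\approx(s_i-s_j)(x_j-x_0),
\]
the last relation being trivial if $q_i=q_j$. In particular $x_i\neq x_0$, and
\[
s_i-s_j=\frac{\Delta\,(x_i-x_j)}{(x_0-x_i)(x_0-x_j)}\exp\theta_{ij},\qquad|\theta_{ij}|\leq3Cw.
\]
So $s_i=s_j$ if and only if $x_i=x_j$. The factors $\Delta$ and $x_0-x_i$ cancel in the cross-ratio, whence $[s_1,s_2,s_3,s_4]=[x_1,x_2,x_3,x_4]\exp\theta$ with $|\theta|\leq12Cw$. The same holds for the second quadruple.
\end{proof}

It is important that this bound does not deteriorate when the configuration is almost degenerate, since we shall have little control over the shapes occurring in an arbitrary model.

Let $P$ and $P'$ be non-empty sets of nodes. We write $P\mid P'$ if some line is far from all members of one of these sets and near all members of the other. We write $P\parallel P'$ if there are such lines both ways round. We say that $P$ and $P'$ are \emph{apart} if all abscissae of one set are strictly smaller than all abscissae of the other.

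\begin{lemma}\label{lma:sep}
\textup{(i)} If $P\parallel P'$, then $P$ and $P'$ are apart. \textup{(ii)} If $P\mid P'$ and all these nodes are on one line, then $P$ and $P'$ are apart. \textup{(iii)} If $\{p\}\mid\{p',p''\}$, $\{p'\}\mid\{p,p''\}$ and $\{p''\}\mid\{p,p'\}$, then no line passes through all of $p$, $p'$, $p''$.
\end{lemma}
\begin{proof}
In (i), let $q$ and $q'$ be the two separating lines; in (ii), let them be the separating line and the common line. In each case $f_q-f_{q'}$ is positive at the abscissae of one set, and non-positive at those of the other. Now apply Lemma~\ref{lma:cross}. Statement (iii) follows from (ii).
\end{proof}

\subsection{Programs with drifting registers}\label{sec:programs}

A non-deterministic two-counter machine has finitely many instructions, each of which increments a counter, decrements it, or branches according to whether it is zero; the next instruction may be chosen non-deterministically. We assume, as we may, that zero is never decremented. An infinite computation, started at instruction $0$ with both counters zero, is \emph{recurring} if it executes instruction $0$ infinitely often.

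\begin{proposition}[Alur and Henzinger \cite{AH}]\label{prop:AH}
It is $\Sigma^1_1$-hard to determine whether a non-deterministic two-counter machine has a recurring computation.
\end{proposition}

A \emph{program} is a finite directed graph with an initial vertex. For each register $k\in\{1,2,3\}$, each vertex carries at most one \emph{test}, either $r_k<1$ or $r_k>1$, and exactly one \emph{action}, either `guess' or `multiply by $\kappa$', where $\kappa\in\{\frac12,1,2\}$. Consider an infinite path from the initial vertex. A \emph{valuation} along this path consists of positive reals $r_k(t)$, for $t\geq0$, such that
\[
r_k(t+1)=\kappa\,r_k(t)\exp\theta_k(t)
\]
whenever the $t$th vertex multiplies $r_k$ by $\kappa$, where the errors satisfy $\sum_t|\theta_k(t)|\leq1/10$ for each $k$. After a guess, $r_k(t+1)$ is arbitrary. The path is a \emph{run} if some valuation passes all its tests, those of the $t$th vertex being applied to the $r_k(t)$. It is a \emph{robust run} if the initial and guessed values can be chosen so that every valuation having these values passes all the tests.

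\begin{lemma}\label{lma:program}
From a machine $\cM$ we can compute a program $\cP$ such that every run of $\cP$ follows the instruction sequence of a recurring computation of $\cM$, and such that, if $\cM$ has a recurring computation, then $\cP$ has a robust run.
\end{lemma}
\begin{proof}
Actions that we do not mention are multiplications by $1$. The program begins, for $k=1,2$, by testing $r_k>1$, halving $r_k$, testing $r_k<1$, and doubling $r_k$ twice. If these tests succeed, then $1<r_k(0)<2\exp(1/10)$; and they certainly succeed if $r_k(0)=3/2$. Thereafter the program follows the instructions of $\cM$. An increment of counter $k$ is replaced by three halvings of $r_k$, and a decrement by three doublings. Thus, when the counter has value $c$, we have $r_k=2r_k(0)\,8^{-c}\exp\theta$ with $|\theta|\leq1/10$. This is greater than $1$ if $c=0$, and less than $\frac12\exp(1/5)<1$ if $c\geq1$. Accordingly, the two branches of a zero test carry the tests $r_k>1$ and $r_k<1$.

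Before instruction $0$, the program guesses $r_3$. Before any other instruction, it tests $r_3<1$ and doubles $r_3$. Since the total error is bounded, a run must return to instruction $0$ infinitely often. Conversely, along a recurring computation, it suffices to guess $2^{-N-1}$, where $N$ is the number of steps until the next return.
\end{proof}

\subsection{Schemes}\label{sec:schemes}

A \emph{scheme} consists of a finite directed graph of \emph{states}, some of them initial; a finite set of \emph{node roles}; and, for each state $s$, a finite set $\mathcal L_s$ of \emph{line roles} and a finite set of \emph{requirements}. The sets $\mathcal L_s$ are pairwise disjoint. A requirement of $s$ has one of the forms
\[
\text{$v^{+i}$ is far from $w$},\qquad\text{$v^{+i}$ is near $w$},\qquad\text{$v^{+i}$ is on $w$},
\]
where $v$ is a node role, $0\leq i\leq6$ and $w\in\mathcal L_s$. A \emph{realization} consists of an infinite path $s_0,s_1,\dots$ from an initial state, nodes $p(v,t)$ for all node roles $v$, and lines $q(w,t)$ for all $w\in\mathcal L_{s_t}$, such that the requirements of each $s_t$ hold when $v^{+i}$ is read as $p(v,t+i)$ and $w$ as $q(w,t)$. We abbreviate $v^{+0}$ to $v$, and $v^{+1}$ to $v'$.

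By introducing fresh roles, we can require that given nodes be on a common line, or that $P\parallel P'$. We can also require $P\mid P'$, provided that we split the state into two copies, one for each alternative. Hence we can require that $(p_1,\dots,p_4)$ and $(p'_1,\dots,p'_4)$ be perspective from a fresh node $z$. For this we list the incidences, and impose the three conditions of Lemma~\ref{lma:sep}(iii) on $z,p_1,p_4$ and also on $z,p'_1,p'_4$. To \emph{link} two quadruples is to require, in this way, that both be perspective to a third quadruple of fresh nodes, from two fresh centres.

Given a program $\cP$, we define a scheme $\cS_\cP$. Its states are the vertices of $\cP$, split as just explained. Apart from fresh ones, its node roles are $\sO,\sI,\sJ,\sH$ (to be thought of as $0,1,2,\infty$), the registers $\sR_1,\sR_2,\sR_3$, and a sentinel $\sG$. A vertex has the following requirements, where $k$ ranges over $1,2,3$.
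\begin{itemize}
\item[(S1)] The nodes $\sO,\sI,\sJ,\sH,\sR_1,\sR_2,\sR_3$ are on a common line, and
\[
\{\sO\}\mid\{\sI,\sJ,\sR_k,\sH\},\qquad\{\sO,\sI,\sJ,\sR_k\}\mid\{\sH\},\qquad\{\sO,\sI\}\mid\{\sJ,\sH\}.
\]
\item[(S2)] $(\sO,\sJ,\sI,\sH)$ is linked to $(\sJ,\sO,\sI,\sH)$.
\item[(S3)] If the vertex multiplies $r_k$ by $\kappa$, then $(\sO,\sR_k,\sF_0,\sH)$ is linked to $(\sO',\sR'_k,\sF_1,\sH')$, where $(\sF_0,\sF_1)$ is $(\sJ,\sI')$, $(\sI,\sI')$ or $(\sI,\sJ')$ according as $\kappa$ is $\frac12$, $1$ or $2$.
\item[(S4)] With $P$ the set of all node symbols occurring in (S1)--(S3), including the fresh ones, together with $\sG^{+1},\dots,\sG^{+5}$,
\[
\{\sG\}\parallel P\cup\{\sG^{+6}\},\qquad\{\sG\}\cup P\parallel\{\sG^{+6}\}.
\]
\item[(S5)] If the vertex tests $r_k<1$, then $\{\sO,\sR_k\}\mid\{\sI,\sH\}$. If it tests $r_k>1$, then $\{\sO,\sI\}\mid\{\sR_k,\sH\}$.
\end{itemize}

\begin{lemma}\label{lma:schemeSound}
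The path of any realization of $\cS_\cP$ is a run of $\cP$.
\end{lemma}
\begin{proof}
Let $x_t$ be the abscissa of $p(\sG,t)$. By (S4) and Lemma~\ref{lma:sep}(i), at time $t$ the abscissae of all nodes in $P$ lie strictly between $x_t$ and $x_{t+6}$. In particular $x_{t+1}$ does. If $x_t<x_{t+6}$, then $x_{t+1}<x_{t+6}$, and (S4) at time $t+1$ yields $x_{t+1}<x_{t+7}$; similarly with the inequalities reversed. The sequence $(x_t)$ is therefore monotone, and the widths $w_t=|x_{t+6}-x_t|$ have sum at most $12\delta$. By Lemma~\ref{lma:persp}, the cross-ratios of quadruples linked at time $t$ agree up to a factor $\exp\theta$ with $|\theta|\leq\omega_t=48Cw_t$.

At each time, put $\val(p)=[\sO,p,\sI,\sH]$. As $p$ moves from $\sO$ to $\sH$, this quantity increases from $0$ to $\infty$, taking the value $1$ at $\sI$. By (S1) and Lemma~\ref{lma:sep}(ii), the numbers $r_k(t)=\val(\sR_k)$ are positive, and $\nu=\val(\sJ)>1$. The cross-ratios in (S2) are $\nu$ and $\nu/(\nu-1)$. Hence $|\log(\nu-1)|\leq\omega_t$, and so $|\log(\nu/2)|\leq\omega_t$. Since $[\sO,\sR_k,\sJ,\sH]=\val(\sR_k)/\val(\sJ)$, requirement (S3) gives
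\[
r_k(t+1)=\kappa\,r_k(t)\exp\theta_k(t),\qquad|\theta_k(t)|\leq2\omega_t+\omega_{t+1}.
\]
The errors have sum at most $3\cdot48\cdot12\,C\delta<1/10$. Thus (S1)--(S4) imply that the $r_k(t)$ form a valuation. By (S5) and Lemma~\ref{lma:sep}(ii), it passes all the tests.
\end{proof}

\subsection{Local realizations}\label{sec:charts}

For the converse, we build realizations that move towards $0$ and $e$ in small and slowly shrinking steps. Let $\tau>0$ be small, and put
\[
\eps_t=\tau^2(1-\tau)^t,\qquad\sigma_t=\tau\eps_t=\eps_t-\eps_{t+1}.
\]
The \emph{$t$-coordinates} $(X,Y)\in\R^{n-1}\times\R$ of a point $(\xi,y)\in U^0$ of height $u$ are defined by
\[
\xi=-\eps_te_1+\sigma_tX,\qquad u-\tfrac12|\xi|^2=\sigma_t^2\big(Y-\tfrac12|X|^2\big).
\]
The $t$-coordinates of $q\in U^1$ are those of $e-q$. A point on either side is \emph{$c$-local at $t$} if $|X|\leq c$ and $|Y|\leq c$. For fixed $c$ and small $\tau$, all such pairs $(X,Y)$ are coordinates of interior points of $U^0$ and $U^1$. From now on, $o(1)$ denotes a quantity that tends to $0$ with $\tau$, uniformly in $t$ and in all the $c$-local points concerned, for each fixed $c$.

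\begin{lemma}\label{lma:charts}
Fix $c$. Let $p$ and $q$ be on opposite sides and $c$-local at $t$, with $t$-coordinates $(X,Y)$ and $(X',Y')$.
\begin{itemize}
\item[\textup{(i)}] $(1-|p-q|^2)/(2\sigma_t^2)=Y+Y'-X\cdot X'+o(1)$.
\item[\textup{(ii)}] If $a$ is the anchor with index $i$ of the side of $p$, then $(1-|p-a|^2)/(2\sigma_t)=X_i+o(1)$.
\item[\textup{(iii)}] For $t\geq1$, the $(t-1)$-coordinates of $p$ are $(X+e_1,\,Y+X_1+\frac12)+o(1)$; the change of coordinates in the other direction is likewise within $o(1)$ of the inverse map.
\end{itemize}
In \textup{(i)} and \textup{(ii)}, the first derivatives of the error terms are also $o(1)$. Moreover:
\begin{itemize}
\item[\textup{(iv)}] There is a number $m_c$ such that, for small $\tau$, two points on opposite sides that are $c$-local at $t$ and at $t'$ respectively are near whenever $|t-t'|\geq m_c$.
\end{itemize}
\end{lemma}
\begin{proof}
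By symmetry, let $p=(\xi,y)$ be on side $0$, and let $e-q=(\xi',y')$. The right-hand side of~\eqref{eq:power} equals
\begin{equation}\label{eq:power2}
\tfrac12|\xi-\xi'|^2+\big(u-\tfrac12|\xi|^2\big)+\big(u'-\tfrac12|\xi'|^2\big)-yy'.
\end{equation}
The quantities $y=1-\sqrt{1-2u-|\xi|^2}$ and $|p|^2$ are $O(\eps_t^2)$, as are their derivatives with respect to $X$ and $Y$; and likewise for $y'$. The error in (i) is $-yy'/\sigma_t^2=O(\tau^2)$, and that in (ii) is $-|p|^2/(2\sigma_t)=O(\tau)$. Passing from $t$ to $t-1$ replaces $X$ by $e_1+(1-\tau)X$ and multiplies $Y-\frac12|X|^2$ by $(1-\tau)^2$, which gives (iii). For (iv), let $t'\geq t+m_c$ and $\tau\leq1/m_c$. Then $\eps_t-\eps_{t'}\geq m_c\sigma_t/2$, so $|\xi-\xi'|\geq(m_c/2-2c)\sigma_t$. For small $\tau$, the last three terms of~\eqref{eq:power2} have total absolute value at most $(2c+c^2+1)\sigma_t^2$. Hence~\eqref{eq:power2} is positive if $m_c$ is large.
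\end{proof}

A realization is \emph{$c$-local} (for a given $\tau$) if, for every $t$, all the $p(v,t)$ and $q(w,t)$ are $c$-local at $t$.

\begin{lemma}\label{lma:schemeComplete}
There is a constant $c_0$ such that, if a program $\cP$ has a robust run, then $\cS_\cP$ has a $c_0$-local realization for all sufficiently small $\tau$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lma:charts}(ii), the transversal coordinates of a local node or line are functions of $(X_1,Y)$ which are $o(1)$, together with their derivatives. So we may use $(X_1,Y)$ as coordinates for nodes and for lines. By Lemma~\ref{lma:charts}(i), the incidence equation is then a $C^1$-small perturbation of the equation $Y=X_1'X_1-Y'$ for points and non-vertical lines of the ordinary plane. Consider two ordinary points with different abscissae, and two nodes within $o(1)$ of them. By the inverse function theorem, there is a line through the nodes that is within $o(1)$ of the ordinary joining line. The same goes for the intersection of two lines with different slopes, and both statements are uniform over compact families of such data. It therefore suffices to describe each construction in the ordinary plane, using only finite points, non-vertical lines, and joins and intersections of distinct objects. We represent the ordinary point $(X_1,Y)$ by the vector $(X_1,Y,1)$, and let any multiple of this vector stand for the same point.

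\medskip\noindent\emph{The frames.}
Let $\mathbf o=(0,0,1)$, $\mathbf h=(\frac14,0,1)$ and $\mathbf c=(-1,1,1)$. Let $\ell_t$ be the line with $t$-coordinates $(0,0)$. Place $\sG,\sO,\sJ,\sH$ on $\ell_t$ at $X_1=-3,0,\frac16,\frac14$, so that the last three approximate $\mathbf o$, $\mathbf o+2\mathbf h$ and $\mathbf h$. Choose a line $\bar\ell$ through $\sH$ approximating $\mathbf{ch}$, and a node $z$ approximating $2\mathbf c-\mathbf o$. Construct, in turn,
\[
q_1=z\sO\cap\bar\ell,\quad q_2=z\sJ\cap\bar\ell,\quad z'=q_1\sJ\cap q_2\sO,\quad\sI=zz'\cap\ell_t,\quad q_3=zz'\cap\bar\ell.
\]
In the ordinary plane, these five points are $\mathbf c$, $\mathbf c+\mathbf h$, $2\mathbf c+\mathbf o+2\mathbf h$, $\mathbf o+\mathbf h$ and $2\mathbf c+\mathbf h$. The centres are $z=(-2,2)$ and $z'=(-\frac3{10},\frac25)$. Neither lies on $\mathbf{oh}$ or $\mathbf{ch}$, and no line used is vertical. The quadruple $(q_1,q_2,q_3,\sH)$ is perspective to $(\sO,\sJ,\sI,\sH)$ from $z$, and to $(\sJ,\sO,\sI,\sH)$ from $z'$. This provides the incidences of (S2), for every $t$.

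\medskip\noindent\emph{The registers.}
Follow the robust run. We place $\sR_k$ on $\ell_t$, strictly between $\sO$ and $\sH$, by induction on $t$. Initially, and after a guess, we choose the position at which $\val(\sR_k)$ has the value prescribed by the robust run. Suppose now that the action at time $t$ is multiplication by $\kappa$. By Lemma~\ref{lma:charts}(iii), the nodes $\sO',\sI',\sJ',\sH'$ approximate, in $t$-coordinates, the points $\mathbf o'$, $\mathbf o'+\mathbf h'$, $\mathbf o'+2\mathbf h'$, $\mathbf h'$, where $\mathbf o'=(1,\frac12,1)$ and $\mathbf h'=(\frac54,\frac34,1)$. Let $\bar\ell=\sH\sO'$, choose $z$ on $\sO\sO'$ approximating $4\mathbf o'-\mathbf o$, and construct
\[
q_3=z\sF_0\cap\bar\ell,\quad z'=q_3\sF_1\cap\sH\sH',\quad q_2=z\sR_k\cap\bar\ell,\quad\sR'_k=z'q_2\cap\ell_{t+1}.
\]
In the ordinary plane $z'=4\kappa\mathbf h'-\mathbf h$, and the two projections are
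\[
\mathbf o+\nu\mathbf h\;\longmapsto\;4\mathbf o'+\nu\mathbf h\;\longmapsto\;\mathbf o'+\kappa\nu\mathbf h'\qquad(0\leq\nu\leq\infty).
\]
These points range over segments with abscissae in $[0,\frac14]$, $[\frac14,1]$ and $[1,\frac54]$. The centre $z$ has abscissa $\frac43$ and lies on neither $\mathbf{oh}$ nor $\mathbf{ho}'$. The centre $z'$ has abscissa $\frac94$, $\frac{19}{12}$ or $\frac{39}{28}$, and lies on neither $\mathbf{ho}'$ nor $\mathbf o'\mathbf h'$. So the construction is admissible for every $\nu$ in the compact range $[0,\infty]$. The quadruple $(\sO',q_2,q_3,\sH)$ provides the incidences of (S3). By Lemma~\ref{lma:persp}, $[\sO',\sR'_k,\sF_1,\sH']$ is positive, so $\sR'_k$ lies strictly between $\sO'$ and $\sH'$.

\medskip\noindent\emph{The separations.}
Those occurring in the links separate a vertex of one of finitely many fixed non-degenerate triangles from the other two vertices. In (S4), the abscissae in $P$ are within $o(1)$ of $[-2,\frac94]$, and those of $\sG$ and $\sG^{+6}$ are within $o(1)$ of $-3$ and $3$. In all these cases, fixed non-vertical lines achieve strict separation in the ordinary plane, and the lines with the same coordinates work for small $\tau$.

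Next, take a line of slope $1$ through one of $\sO$, $\sI$, $\sH$. By Lemma~\ref{lma:cross}, the nodes of $\ell_t$ far from it are exactly those strictly to the right of that node. For slope $-1$, they are those strictly to the left. This gives (S1). Since (S1)--(S4) now hold, the proof of Lemma~\ref{lma:schemeSound} shows that the numbers $\val(\sR_k)$ form a valuation. By robustness it passes all the tests, and so the lines of slope $\pm1$ through $\sI$ give (S5).

Finally, put any unused node role at $\sO$. All the coordinates we have used are bounded independently of $t$ and $\cP$.
\end{proof}

\section{Expressing schemes in farness logic}\label{sec:formulas}

A realization contains infinitely many nodes and lines, whereas a formula can name only finitely many points. We therefore let a single body represent all occurrences of a role at times congruent modulo some number $m$. Each occurrence is the centre of a spherical facet of that body. The formula inspects the facets through small caps, in each of which the body cannot be distinguished from a single unit ball.

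\subsection{Facets}

Fix a side $\iota$ and sets $A_1,A_2\subseteq U^\oi$. For transversal $i$, let $A_{i+1}$ consist of the anchor of side $\iota$ with index $i$. Define
\begin{equation}\label{eq:ZN}
Z=\Big(U^\iota\cup\bigcup_{i=1}^nA_i\Big)^*,\qquad N=Z^*,\qquad N_j=\Big(U^\iota\cup\bigcup_{i\neq j}A_i\Big)^{**}\quad(1\leq j\leq n).
\end{equation}
In the next two proofs we assume, by symmetry, that $\iota=1$. Thus $e$ is an interior point of $N$ and of each $N_j$, and $z_*\in Z$.

\begin{lemma}\label{lma:facet}
Let $p\in\partial N$ lie in none of the $N_j$. Then there is $q\in Z\cap S(p)$ such that $N$ coincides with $B(q)$ in a neighbourhood of $p$. Moreover, there are points $a_j\in\cl A_j\cap S(q)$ \textup{(}$1\leq j\leq n$\textup{)} for which the vectors $a_j-q$ are linearly independent.
\end{lemma}
\begin{proof}
Since $Z$ is compact and $p\in\partial N$, some $q\in Z$ has $|p-q|=1$. Let $G$ be the compact set $U^1\cup\bigcup_i\cl A_i$, so that $Z=G^*$, and let $T=G\cap S(q)$. Every $a\in T$ satisfies $|a-z_*|<1$, and hence $(z_*-q)\cdot(a-q)>0$. The convex cone generated by $T-q$ is therefore closed.

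We claim that $p-q$ lies in this cone. If not, there is a vector $v$ with $v\cdot(p-q)<0$ and $v\cdot(a-q)\geq0$ for all $a\in T$. Adding a small positive multiple of $z_*-q$, we can make all these inequalities strict. By compactness, for small $\lambda>0$, the point $q+\lambda v$ is near every point of $G$ but far from $p$. This contradicts $p\in N$.

By Carath\'eodory's theorem for cones, $p-q$ is a combination, with positive coefficients, of linearly independent vectors $a-q$ with $a\in T$. For each $j$, since $p\notin N_j$, Lemma~\ref{lma:cone} shows that one of these points $a$, say $a_j$, lies outside $U^1\cup\bigcup_{i\neq j}\cl A_i$. Then $a_j\in\cl A_j$, and $a_1,\dots,a_n$ are distinct. So they are all the points used, and $p-q$ is in the interior of the cone generated by the $a_j-q$. By Lemma~\ref{lma:cone}, $N$ contains all points of $S(q)$ close to $p$. Every point of $B(q)$ close to $p$ lies on a segment from $e$ to such a point, and so belongs to $N$. Finally, $N\subseteq B(q)$.
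\end{proof}

\begin{lemma}\label{lma:window}
Let $W=W_1\cup\dots\cup W_k$ be a union of caps that is disjoint from every $N_j$. Suppose that $N$ meets every $W_i$, and every $W_i\cap W_{i+1}$ with $i<k$. Then there is $q\in Z$ such that
\[
W\cap N=W\cap B(q)\qquad\text{and}\qquad W\cap\partial N\subseteq S(q),
\]
and there are points $a_1,\dots,a_n$ for $q$ as in Lemma~\ref{lma:facet}.
\end{lemma}
\begin{proof}
Each $W_i\cap N$ is a cap, so $W\cap N$ is connected by Lemma~\ref{lma:cap}. For $p\in W\cap N$, let $\hat p$ be the point at which the ray from $e$ through $p$ leaves $N$. It depends continuously on $p$. It lies in no $N_j$, because $N_j$ is convex, contains $e$ and does not contain $p$. By Lemma~\ref{lma:facet}, $N$ coincides around $\hat p$ with a unit ball. The centre of that ball is uniquely determined and locally constant as a function of $p$. Hence it is a constant, $q$.

If $p\in W\cap\partial N$, then $\hat p=p$, so that $p\in S(q)$ and $N$ coincides with $B(q)$ around $p$. It follows that $W_i\cap N$ is relatively open in the cap $W_i\cap B(q)$. It is also relatively closed and non-empty. By Lemma~\ref{lma:cap}, the two sets are equal.
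\end{proof}

\subsection{The formula}

Let $\cS$ be a scheme and $m\geq8$ an integer. A \emph{phase} is a pair $\pi=(s,j)$, where $s$ is a state and $j\in\Z_m$. It is \emph{initial} if $s$ is initial and $j=0$. Its \emph{successors} are the phases $(s',j+1)$ with $s'$ a successor of $s$. A \emph{class} is a pair consisting of a role and an element of $\Z_m$. Node classes have side $0$, and line classes have side $1$. The classes \emph{active} in the phase $(s,j)$ are the node classes $(v,j+i)$ with $0\leq i\leq6$, and the line classes $(w,j)$ with $w\in\mathcal L_s$.

We define a formula $\phi_{\cS,m}$. Its first conjunct, supplied by Lemma~\ref{lma:frame}, names the anchors and the centres of the four balls defining $U^0$ and $U^1$. Since isometries preserve truth, we may assume that these names have their intended values. For each class $\gamma$ we take variables $A_{\gamma,1}$ and $A_{\gamma,2}$, and we define $A_{\gamma,3},\dots,A_{\gamma,n}$, $Z_\gamma$, $N_\gamma$ and $N_{\gamma,j}$ as in~\eqref{eq:ZN}, with $\iota$ the side of $\gamma$. For each phase $\pi$ and each side $\iota$ we take variables $K^\iota_\pi$ and $M^\iota_\pi$. The elements of $M^\iota_\pi$ are called \emph{markers}. We require that each $K^\iota_\pi$ be a body included in $U^\iota$; that $A_{\gamma,1}\cup A_{\gamma,2}\subseteq U^\oi$ if $\gamma$ has side $\iota$; and that $M^0_\pi\neq\emptyset$ for some initial phase $\pi$.

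The remaining conjuncts are imposed for every phase $\pi$. The first group generates a chain of markers:
\begin{align}
M^0_\pi&\subseteq\bigcup_{\pi'}\Di\Big(K^1_\pi\cap K^1_{\pi'}\cap\Di M^0_{\pi'}\cap\bigcap_\alpha N_\alpha\Big),\label{f:next}\\
M^0_\pi&\subseteq\Di M^1_\pi,\qquad M^1_\pi\subseteq\Di\Big(K^0_\pi\cap\bigcap_\beta N_\beta\Big).\label{f:partner}
\end{align}
Here $\pi'$ ranges over the successors of $\pi$, while $\alpha$ and $\beta$ range over the node classes and the line classes active in $\pi$, respectively. The second group ensures that the markers single out facets. For each class $\gamma$ of side $\iota$ active in $\pi$, we require:
\begin{align}
&K^\oi_\pi\cap\Di M^\iota_\pi\cap N_{\gamma,j}=\emptyset\qquad(1\leq j\leq n),\label{f:flat}\\
&M^\oi_\pi\subseteq K^\oi_\pi\setminus N_\gamma,\qquad Z_\gamma\cap\Di M^\oi_\pi\subseteq K^\iota_\pi.\label{f:place}
\end{align}
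The third group states the requirements. Let $\pi=(s,j)$, consider a requirement of $s$ concerning $v^{+i}$ and $w$, and put $\alpha=(v,j+i)$ and $\beta=(w,j)$. We require:
\begin{align}
&M^0_\pi\subseteq\Di\big((K^1_\pi\cap Z_\beta)\setminus N_\alpha\big)&&\text{for `far from',}\label{f:far}\\
&K^0_\pi\cap\Di M^1_\pi\cap Z_\alpha\subseteq N_\beta&&\text{for `near' and for `on',}\label{f:near}\\
&N_\beta\cap\Di M^1_\pi\cap\Di A_{\alpha,1}\cap\dots\cap\Di A_{\alpha,n}=\emptyset&&\text{for `on'.}\label{f:on}
\end{align}
For fixed $m$, the formula $\phi_{\cS,m}$ is computable from $\cS$.

\begin{lemma}\label{lma:sound}
If $\phi_{\cS,m}$ is satisfiable, then $\cS$ has a realization.
\end{lemma}
\begin{proof}
Start with a marker $d^0_0\in M^0_{\pi_0}$, where $\pi_0$ is initial. Given $d^0_t\in M^0_{\pi_t}$, use~\eqref{f:next} to choose a successor $\pi_{t+1}$ of $\pi_t$, a point $h_t$ far from $d^0_t$ in the set displayed there, and a marker $d^0_{t+1}\in M^0_{\pi_{t+1}}$ far from $h_t$. Write $\pi_t=(s_t,t\bmod m)$. We show that $s_0,s_1,\dots$ is the path of a realization, however these choices are made. By~\eqref{f:partner}, choose $d^1_t\in M^1_{\pi_t}$ far from $d^0_t$, and define the \emph{windows}
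\begin{equation}\label{eq:windows}
W^\iota_t=K^\iota_{\pi_t}\setminus B(d^\oi_t).
\end{equation}

For $w\in\mathcal L_{s_t}$, apply Lemma~\ref{lma:window} to the class $(w,t\bmod m)$ and the single cap $W^0_t$. Its hypotheses hold by~\eqref{f:partner} and~\eqref{f:flat}. Call the resulting centre $q(w,t)$. For a node role $v$ and a time $t'$, apply the lemma to the class $(v,t'\bmod m)$ and the caps $W^1_t$ with $\max(0,t'-6)\leq t\leq t'$. Its hypotheses hold by~\eqref{f:flat} and the choice of the points $h_t\in W^1_t\cap W^1_{t+1}$. Call the resulting centre $p(v,t')$.

Let $o$ be one of these centres, belonging to a class $\gamma$ of side $\iota$, and let $W^\oi_t$ be one of the windows used to define it. By~\eqref{f:place}, $d^\oi_t\in W^\oi_t\setminus N_\gamma$, so $d^\oi_t$ is far from $o$. Since $o\in Z_\gamma$, the second part of~\eqref{f:place} gives $o\in W^\iota_t\subseteq U^\iota$. By Lemma~\ref{lma:window}, $o$ is at distance $1$ from all anchors of side $\iota$. Thus the $p(v,t')$ are nodes and the $q(w,t)$ are lines.

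Now consider a requirement of $s_t$, concerning $p=p(v,t+i)$ and $q=q(w,t)$, with classes $\alpha$ and $\beta$. We have just seen that $p\in W^0_t\cap Z_\alpha$.

Suppose it says `far from'. By~\eqref{f:far}, some $b\in W^1_t\cap Z_\beta$ lies outside $N_\alpha$, and is therefore far from $p$. Hence $p\notin N_\beta$. As $W^0_t\cap N_\beta=W^0_t\cap B(q)$, the node $p$ is far from $q$.

Suppose it says `near' or `on'. By~\eqref{f:near}, $p\in N_\beta\subseteq B(q)$. In the case `on', take the points $a_j\in\cl A_{\alpha,j}\cap S(p)$ given by Lemma~\ref{lma:window}, and a vector $b$ with $b\cdot(a_j-p)=-1$ for all $j$. For small $\lambda>0$, the point $p+\lambda b$ is far from every $a_j$ and from $d^1_t$. By~\eqref{f:on}, it is not in $N_\beta$. Thus $p\in W^0_t\cap\partial N_\beta\subseteq S(q)$.
\end{proof}

\subsection{Constructing a model}

\begin{lemma}\label{lma:complete}
For every $c_0$ there is $m$ such that, if a scheme $\cS$ has $c_0$-local realizations for all sufficiently small $\tau$, then $\phi_{\cS,m}$ is satisfiable.
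\end{lemma}
\begin{proof}
We introduce finitely many constants, each depending only on $n$, $c_0$ and its predecessors. A point is \emph{local} if it is $c$-local for such a constant $c$. When all the constants have been chosen, we take $m\geq 8$ with $m-6\geq m_c$ for the largest of them, where $m_c$ is as in Lemma~\ref{lma:charts}(iv). Last of all we choose $\tau$ sufficiently small, and take a $c_0$-local realization. Put $\pi_t=(s_t,t\bmod m)$.

The nodes $p(v,t')$ and lines $q(w,t')$, regarded as labelled by their roles and times, are the \emph{objects born at $t'$}. Each belongs to an obvious class. An object is \emph{active at $t$} if it is a line born at $t$, or a node born at one of $t,\dots,t+6$. Every class active in $\pi_t$ contains exactly one object active at $t$, and its other objects are born at least $m-6$ steps away from $t$. By Lemma~\ref{lma:charts}(iii), a point that is local at $t$ is local at every $t'$ with $|t-t'|\leq6$. In particular, for some $c_1\geq c_0$, all objects active at $t$ are $c_1$-local at $t$.

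We use twice the following consequence of Lemma~\ref{lma:cap}.
\begin{itemize}
\item[($\dagger$)] If a cap contains a $c$-local point on side $\iota$, and all of its $(c+1)$-local points on that side are $c$-local, then all of its points are $c$-local and on that side.
\end{itemize}
Indeed, these $c$-local points form a non-empty, relatively open and closed subset of the cap.

\medskip\noindent\emph{Markers.}
Let $g=(0,1,\dots,1)\in\R^{n-1}$. Let $h^\iota_t$ and $d^\iota_t$ be the points on side $\iota$ with $t$-coordinates $(0,c_1+1)$ and $(g,-c_2)$, respectively. By Lemma~\ref{lma:charts}(i), $h^\iota_t$ is near every object of side $\oi$ active at $t$. For large $c_2$, the point $d^\iota_t$ is far from all those objects, and also from $d^\oi_t$, $h^\oi_t$ and (if $t\geq 1$) $h^\oi_{t-1}$. Choose $c_3\geq c_1$ such that $h^\iota_t$ and $d^\iota_t$ are $c_3$-local at every $t'$ with $|t-t'|\leq6$.

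\medskip\noindent\emph{Vertices of the facets.}
Let $\Lambda\geq c_3+1$ be a constant, to be fixed shortly, and put
\[
X^{(1)}=(-\Lambda,\Lambda,\dots,\Lambda),\qquad X^{(2)}=(\Lambda,\Lambda,\dots,\Lambda).
\]
Let $o$ be an object of side $\iota$, born at $t'$, with $t'$-coordinates $(X^o,Y^o)$. For $j=1,2$, let $a_j(o)$ be a local point on side $\oi$, at distance exactly $1$ from $o$, whose $t'$-coordinates have $X=X^{(j)}$. Such a point exists by Lemma~\ref{lma:charts}(i). For transversal $i$, let $a_{i+1}(o)$ be the anchor of side $\iota$ with index $i$. We claim that, if $o$ is active at $t$, then all points of the cap
\begin{equation}\label{eq:vertexcap}
\{a_1(o),\dots,a_n(o)\}^*\setminus B(d^\oi_t)
\end{equation}
are $c_4$-local at $t$, for a constant $c_4\geq c_3$ that does not depend on $\Lambda$. This cap contains $o$. Let $(X,Y)$ be the $t'$-coordinates of a local point of it. For transversal $i$ we have $X^o_i=o(1)$ and $X_i\geq-o(1)$. Nearness to $a_1(o)$ and $a_2(o)$ gives $Y-Y^o\geq(X-X^o)\cdot X^{(j)}-o(1)$ for $j=1,2$. Together with farness from $d^\oi_t$, this yields
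\[
Y^o+\Lambda|X-X^o|-o(1)\;\leq\;Y\;\leq\;c_3|X|+c_3+o(1).
\]
Since $\Lambda\geq c_3+1$, these inequalities bound $X$ and $Y$ in terms of $c_3$ alone. The claim follows by ($\dagger$).

\medskip\noindent\emph{Outer bodies.}
Choose $g_1,\dots,g_n\in\R^{n-1}$, with positive transversal coordinates, whose convex hull has $g$ in its interior. For a constant $\rho$, let $P^\iota_t(\rho)$ be the intersection of the unit balls centred at the $n$ points on side $\oi$ with $t$-coordinates $(g_k,\rho)$. If $\rho$ is large, then $P^\iota_t(\rho)$ contains all points on side $\iota$ that are $c_4$-local at $t$. In that case the cap
\begin{equation}\label{eq:outercap}
P^\iota_t(\rho)\setminus B(d^\oi_t)
\end{equation}
contains $h^\iota_t$, and its local points satisfy
\[
\max_k g_k\cdot X-\rho-o(1)\;\leq\;Y\;\leq\;g\cdot X+c_2+o(1).
\]
As $\max_k(g_k-g)\cdot X$ is at least a fixed positive multiple of $|X|$, it follows by ($\dagger$) that the whole cap~\eqref{eq:outercap} is local at $t$, with a constant depending on $\rho$. Fix one such $\rho$. Choose $c_5\geq c_4$ so that~\eqref{eq:outercap} is $c_5$-local at every $t'$ with $|t-t'|\leq6$, and fix $\Lambda=c_5+1$. For $|X|\leq\Lambda-1$, we have
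\begin{equation}\label{eq:basis}
(X,1)=\frac{\Lambda-X_1}{2\Lambda}\,(X^{(1)},1)+\frac{\Lambda+X_1}{2\Lambda}\,(X^{(2)},1)+\sum_{i=2}^{n-1}(\Lambda-X_i)\,(-e_i,0).
\end{equation}
The $n$ vectors on the right form a basis, and all the coefficients are at least $1/(2\Lambda)$.

\medskip\noindent\emph{The model.}
Give the names their intended values, and put
\[
M^\iota_\pi=\{d^\iota_t\mid\pi_t=\pi\},\qquad
K^\iota_\pi=U^\iota\cap\bigcap_{\pi_t=\pi}P^\iota_t(\rho),\qquad
A_{\gamma,j}=\{a_j(o)\mid o\text{ in class }\gamma\}
\]
for $j=1,2$. Define the windows by~\eqref{eq:windows}. Each is included in the corresponding cap~\eqref{eq:outercap}, and $K^\iota_\pi\cap\Di M^\oi_\pi$ is the union of the $W^\iota_t$ with $\pi_t=\pi$. We establish six facts. In (b)--(f), $o$ is an object of class $\gamma$ and side $\iota$, born at $t'$ and active at $t$.

\smallskip
(a) \emph{$K^\iota_{\pi_t}$ contains every point on side $\iota$ that is $c_4$-local at $t$.} Such a point lies in $P^\iota_t(\rho)$ by the choice of $\rho$, and in the other terms of the intersection by Lemma~\ref{lma:charts}(iv). In particular, $W^\iota_t$ contains $h^\iota_t$ and all objects of side $\iota$ active at $t$.

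\smallskip
(b) \emph{$o\in Z_\gamma$, and hence $N_\gamma\subseteq B(o)$.} Indeed, $o$ is near all points of $U^\iota$ and is at distance $1$ from every $a_j(o)$. It is near the other points of $A_{\gamma,1}\cup A_{\gamma,2}$ by Lemma~\ref{lma:charts}(iv).

\smallskip
(c) \emph{$W^\oi_t\cap B(o)\subseteq N_\gamma$.} By symmetry, let $\iota=1$. Consider the invertible linear map
\[
(\zeta,\mu)\longmapsto\big((\zeta-2\eps_{t'}\mu e_1)/\sigma_{t'},\,-\mu\big)\qquad(\zeta\in\R^{n-1},\ \mu\in\R).
\]
If $z$ is a local point on side $0$ with $t'$-coordinates $(X,Y)$, then
\[
z-o=\big(-2\eps_{t'}e_1+\sigma_{t'}(X+X^o),\,-1+O(\eps_{t'}^2)\big),
\]
which is mapped to $(X+X^o,1)+o(1)$. This applies in particular to $a_1(o)$ and $a_2(o)$. The vector $\sigma_{t'}(a_{i+1}(o)-o)$ is mapped to $(-e_i,0)+o(1)$. Now let $z\in W^0_t\cap B(o)$, so that $|X|\leq\Lambda-1$. Identity~\eqref{eq:basis} remains true when $X^o$ is added to $X$, $X^{(1)}$ and $X^{(2)}$ inside the vectors. Hence, for small $\tau$, the vector $z-o$ is a positive combination of the $a_j(o)-o$. By Lemma~\ref{lma:cone}, the ray from $o$ through $z$ meets $S(o)$ in a point of $N_\gamma$. Since $o\in U^1\subseteq N_\gamma$, convexity gives $z\in N_\gamma$.

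\smallskip
(d) \emph{$W^\oi_t\cap N_{\gamma,j}=\emptyset$ for all $j$.} Put $\zeta_1=e_1$, $\zeta_2=-e_1$, and $\zeta_{i+1}=e_i$ for transversal $i$. Let $b$ be the point on side $\iota$ with $t'$-coordinates $(g-\Gamma\zeta_j,\,-\Gamma(\Lambda-\frac12))$, where $\Gamma$ is a large constant. For $b$ and a local point $(X,Y)$ on side $\oi$, the expression in Lemma~\ref{lma:charts}(i) is
\[
Y-g\cdot X+\Gamma\big(\zeta_j\cdot X-\Lambda+\tfrac12\big)+o(1).
\]
This is negative throughout $W^\oi_t$, where $\zeta_j\cdot X\leq\Lambda-1$. It is positive at $a_k(o)$ for $k\in\{1,2\}\setminus\{j\}$, where $\zeta_j\cdot X=\Lambda$. By Lemma~\ref{lma:charts}(ii), $b$ is near every anchor $a_k(o)$ with $k\neq j$. It is near all of $U^\iota$, and, by Lemma~\ref{lma:charts}(iv), near the points of $A_{\gamma,1}\cup A_{\gamma,2}$ that come from other objects. Thus $B(b)$ includes $N_{\gamma,j}$ and misses $W^\oi_t$.

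\smallskip
(e) \emph{All points of $N_\gamma\setminus B(d^\iota_t)$ are on side $\oi$ and local at $t$.} For a large constant $\rho'\geq\rho$, the points on side $\iota$ with $t$-coordinates $(g_k,\rho')$ are near $a_1(o)$ and $a_2(o)$. They are near the anchors of side $\iota$, since the $g_k$ have positive transversal coordinates. As in (d), they therefore belong to $Z_\gamma$. So $N_\gamma\subseteq P^\oi_t(\rho')$, and the set in question is included in a cap of the form~\eqref{eq:outercap}, with $\rho'$ in place of $\rho$.

\smallskip
(f) \emph{Let $q\in W^\oi_t\cap S(o)$. A local point $z$ on side $\iota$ that is far from all the $a_j(o)$ is far from $q$.} Work in $t'$-coordinates. Let $F_1,\dots,F_n$ and $F$ be the functions of $z$ given by Lemma~\ref{lma:charts}(i) and (ii) for $a_1(o),\dots,a_n(o)$ and $q$. All of them vanish at $o$. Their gradients are within $o(1)$ of the constant vectors
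\[
\nabla_j=(-X^{(j)},1)\quad(j=1,2),\qquad\nabla_{i+1}=(e_i,0),\qquad\nabla=(-X^q,1),
\]
where $X^q$ is the $X$-coordinate of $q$. By~\eqref{eq:basis}, the $\nabla_j$ form a basis, in which $\nabla$ has coefficients between $1/(2\Lambda)$ and $2\Lambda$. Let $v\neq0$ be the difference between the coordinates of $z$ and those of $o$. Then $F_j(z)=\nabla_j\cdot v+o(1)|v|$, and likewise for $F$. Since every $F_j(z)$ is negative, we have $\nabla_j\cdot v\leq o(1)|v|$ for all $j$. Since the $\nabla_j$ form a fixed basis, $\max_j|\nabla_j\cdot v|\geq\lambda|v|$ for a constant $\lambda>0$. So some $\nabla_j\cdot v$ is at most $-\lambda|v|$, and $F(z)\leq(-\lambda/(2\Lambda)+o(1))|v|<0$.

\medskip\noindent\emph{Verification.}
None of the constants depends on $m$, so $m$ and $\tau$ can be chosen as announced. The conditions preceding~\eqref{f:next} are immediate, and the others are trivial for a phase that is not of the form $\pi_t$. For the markers of time $t$, the witnesses in~\eqref{f:next} and~\eqref{f:partner} are $h^1_t$, $d^1_t$ and $h^0_t$, by (a) and (c). Condition~\eqref{f:flat} is (d). The first part of~\eqref{f:place} follows from (a) and (b). The second follows from (a), since $Z_\gamma\setminus B(d^\oi_t)$ is included in the cap~\eqref{eq:vertexcap}.

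Finally, consider a requirement of $s_t$, concerning a node $p$ of class $\alpha$ and a line $q$ of class $\beta$. By (a) and (b), $q\in W^1_t\cap Z_\beta$. If $p$ is far from $q$, then $q\notin N_\alpha$ by (b), and $q$ witnesses~\eqref{f:far} for $d^0_t$. If $p$ is near $q$, then $q\in N_\alpha$ by (c), so $Z_\alpha\subseteq B(q)$. By (c) again, $W^0_t\cap Z_\alpha\subseteq N_\beta$, as~\eqref{f:near} demands. If $p$ is on $q$, suppose that some $z\in N_\beta\setminus B(d^1_t)$ lies in every $\Di A_{\alpha,j}$. By (e), $z$ is local at $t$. By Lemma~\ref{lma:charts}(iv), the point of $A_{\alpha,j}$ far from $z$ can only be $a_j(p)$. By (f), $z$ is far from $q$, which contradicts (b). This proves~\eqref{f:on}.
\end{proof}

\section{The complexity of farness logic}

Before assembling the reductions, we prove the matching upper bound. It rests on the fact that $\Di A$ is determined by any dense subset of $A$.

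\begin{lemma}\label{lma:upper}
The set of formulas satisfiable in $\R^n$ is $\Sigma^1_1$.
\end{lemma}
\begin{proof}
Given $\phi$, consider a sequence $(p_i,\mathbf a_i)_{i\geq0}$, where the $p_i$ are distinct points and the $\mathbf a_i$ are truth assignments to the variables of $\phi$. We define by recursion when a subformula \emph{holds at} a pair $(p,\mathbf a)$. Variables are evaluated by $\mathbf a$, and Boolean connectives as usual. The formula $\Di\psi$ holds if $p\in\Di D_\psi$, where $D_\psi$ is the set of those $p_i$ for which $\psi$ holds at $(p_i,\mathbf a_i)$. Call the sequence a \emph{certificate} if $\phi$ holds at $(p_0,\mathbf a_0)$, and
\begin{itemize}
\item[($\ddagger$)] for every $p\in\R^n$ there is $\mathbf a$ such that $p\in\cl D_\psi$ for all subformulas $\psi$ holding at $(p,\mathbf a)$.
\end{itemize}
From a model of $\phi$ we obtain a certificate by listing a countable set that includes a dense subset of the extension of each subformula. Conversely, given a certificate, assign $\mathbf a_i$ to $p_i$, and assign to any other point some $\mathbf a$ provided by ($\ddagger$). Since $\Di\cl D_\psi=\Di D_\psi$, an induction on subformulas shows that truth in this model agrees with holding.

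It remains to check that ($\ddagger$) is arithmetical in the sequence. The points violating it form a Boolean combination, computable from $\phi$, of the open sets $\Di D_\psi$ and $\R^n\setminus\cl D_\psi$. Each of these is the union of an arithmetically definable family of open rational balls. So ($\ddagger$) amounts to finitely many inclusions $O\subseteq O'$, where $O$ is a finite intersection and $O'$ a finite union of such sets. Such an inclusion holds just in case every closed rational ball included in $O$ is included in $O'$. By compactness, both of these conditions on the ball are arithmetical.
\end{proof}

\begin{theorem}\label{th:main}
For every $n\geq2$, the logic $\Far_n$ is $\Pi^1_1$-complete. In particular, it is undecidable and not recursively axiomatizable.
\end{theorem}
\begin{proof}
Take $c_0$ from Lemma~\ref{lma:schemeComplete}, and then $m$ from Lemma~\ref{lma:complete}; both depend only on $n$. Given a machine $\cM$, compute the program $\cP$ of Lemma~\ref{lma:program} and the formula $\phi_\cM=\phi_{\cS_\cP,m}$. If $\cM$ has a recurring computation, then $\phi_\cM$ is satisfiable, by Lemmas~\ref{lma:program}, \ref{lma:schemeComplete} and~\ref{lma:complete}. The converse holds by Lemmas~\ref{lma:sound}, \ref{lma:schemeSound} and~\ref{lma:program}. By Proposition~\ref{prop:AH} and Lemma~\ref{lma:upper}, satisfiability is $\Sigma^1_1$-complete.
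\end{proof}

The same formulas settle the question of finite models.

\begin{corollary}\label{cor:fmp}
For every $n\geq2$, the logic $\Far_n$ lacks the finite model property.
\end{corollary}
\begin{proof}
Let $\cM$ be the deterministic machine that repeatedly increments its first counter, transfers it to the second and back, and returns to instruction $0$. Its computation is recurring, but its instruction sequence is not ultimately periodic. Thus $\neg\phi_\cM\notin\Far_n$. Suppose that $\phi_\cM$ is satisfiable in a finite frame $\mathfrak F$ for $\Far_n$. We may assume that $\mathfrak F$ is generated by one world. It is symmetric, and it validates $\Di^kp\to\Di\Di p$ for all $k\geq0$, so $\Di\Di$ is the universal diamond on $\mathfrak F$.

We use the standard Jankov--Fine argument. Take a variable $P_a$ for each world $a$. Consider the formula saying that the $P_a$ are non-empty and partition the space, that $P_a\subseteq\Di P_b$ if $a$ is related to $b$, and that $P_a\cap\Di P_b=\emptyset$ otherwise. It is satisfiable in $\mathfrak F$, and hence in $\R^n$. The resulting partition defines a p-morphism from $\R^n$ onto $\mathfrak F$, along which we pull back a model of $\phi_\cM$.

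In this model, we can make the choices in the proof of Lemma~\ref{lma:sound} so that $\pi_{t+1}$, and the cells containing $h_t$ and $d^0_{t+1}$, depend only on $\pi_t$ and the cell containing $d^0_t$. The path $s_0,s_1,\dots$ is then ultimately periodic. But by Lemmas~\ref{lma:schemeSound} and~\ref{lma:program} it follows the instruction sequence of $\cM$, a contradiction.
\end{proof}

\section{Conclusions}

We have determined the complexity of the farness logic of every Euclidean space of dimension at least two. Each of these logics is $\Pi^1_1$-complete, so that no effective proof system captures it. Each lacks the finite model property, and none includes another. The restriction to $n\geq2$ is used from Lemma~\ref{lma:nominal} onwards, and our results say nothing about the axiomatization of $\Far_1$.

Our formulas use a number of variables that grows with the machine, and we do not know how few variables suffice for undecidability. It would also be interesting to know which finite-dimensional normed spaces have an undecidable farness logic. The estimates of Sec.~\ref{sec:plane} use little more than the smoothness and curvature of the unit sphere, but the naming of points and the analysis of facets rely on Euclidean geometry. Finally, we have used the connectedness of caps and the finiteness of the dimension in essential ways. The farness logics of $\mathbb{Q}^n$ and of infinite-dimensional Hilbert space are therefore not covered by our proof.

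\end{document}
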